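\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black]{hyperref}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\CS}{{\rm CS}}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\rk}{rank}
\numberwithin{equation}{section}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{\large\bf Prime summands and handle decompositions of definite four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a connected sum of any $n$ homology three-spheres with non-zero Fr\o yshov invariant. We prove that the fundamental group of a definite four-manifold bounded by $Y\cs -Y$ needs at least $119n/120$ generators. The argument combines instanton Floer homology with $L^2$-signatures.
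\end{abstract}

\section{Introduction}
A three-manifold with many prime summands ought to bound only four-manifolds with many handles. This is hard to prove when the summands have no homology. Daemi, Liu and Miller Eismeier \cite{DLME} recently showed that the sum of $n$ equally oriented Poincar\'e spheres has Dehn surgery number $n$. Their obstruction is a homology cobordism invariant, so it vanishes on boundaries of homology balls, such as $Y\cs -Y$.

Manifolds of the latter form were studied by Aceto, Daemi, Hom, Lidman and Park \cite{ADHLP}. For $Y=\cs_n\Sigma(2,3,5)$, they proved that a definite filling of $Y\cs -Y$ has at least $n$ 1-handles. For $Y=\cs_nY_0$, they proved that the number of 1-handles tends to infinity, provided that the Chern--Simons functional of $Y_0$ is Morse--Bott and $\Gamma_{Y_0}(i)<i/2$ for some $i>0$ \cite[Theorem 8]{ADHLP}. Here $\Gamma$ is Daemi's invariant \cite{Da}, and the second hypothesis forces the Fr\o yshov invariant $h(Y_0)$ of \cite{Fr} to be positive.

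We show that the non-vanishing of $h$ is enough by itself, and that the growth is linear with a universal constant. The summands may be different and may have either orientation. Manifolds are smooth, compact and oriented, four-manifolds are connected, and handle decompositions have one 0-handle and no 4-handle. A four-manifold is \emph{definite} if $b^+=0$ or $b^-=0$. The \emph{rank} of a group is its least number of generators.

\begin{thmi}\label{main}
Let $Y_1,\dots,Y_n$ be integer homology spheres with $h(Y_i)\ne0$, and let $Y$ be their connected sum. Suppose that exactly $k$ of the groups $\pi_1(Y_i)$ surject onto the binary icosahedral group. Then every definite four-manifold $W$ with boundary $Y\cs -Y$ satisfies
\[
\rk\pi_1(W)\ \ge\ b_1(W)+n-\frac{k}{120}.
\]
Hence a handle decomposition of $W$ has at least $b_1(W)+n-k/120$ handles of index one, and at least $b_2(W)+n-k/120$ handles of index two.
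\end{thmi}

Such fillings always exist, since $(Y\setminus B^3)\times I$ is a homology ball. Some hypothesis on the summands is necessary, because $W$ can be contractible if every $Y_i$ bounds a contractible manifold. The condition $h\neq 0$ holds for every homology sphere bounding a non-diagonalizable definite form \cite{Fr}. The proof uses only a weaker condition, that the summands are \emph{essential} (Definition~\ref{ess}). This also holds when the invariant $r_0$ of Nozaki, Sato and Taniguchi \cite{NST} is finite for one of the two orientations.

\begin{remark}
Conjecture 2 of \cite{ADHLP} predicts unbounded handle numbers for all fillings, definite or not, when $Y=\cs_n\Sigma(2,3,5)$. We do not prove this conjecture. Remark~\ref{indef} records what our method says about it. For that particular $Y$, our bound $119n/120$ is also slightly smaller than the bound $n$ of \cite{ADHLP}.
\end{remark}

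The method of \cite{ADHLP} is to extend a large family of representations over $W$. We need only one representation for each summand, and these representations need not be related to each other. In particular, we use no connected sum theorem in Floer theory. The representations come from the following result.

\begin{thmi}\label{survive}
Let $X$ be a closed definite four-manifold, and let $Y\subset X$ be a non-separating homology sphere which is essential, for instance one with $h(Y)\ne 0$. Then the image of $\pi_1(Y)$ in $\pi_1(X)$ has an irreducible $SU(2)$-representation.
\end{thmi}

This belongs to a line of results beginning with Taubes's work on periodic ends \cite{Ta}. Representations of a single definite cobordism are produced in \cite{Da,NST}. Taniguchi \cite{Tan} produces representations of finite cyclic covers of $X$ under a finiteness hypothesis on the Chern--Simons functional. Our proof adapts the filtration argument of those papers.

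The second ingredient converts the survival of many summands into a bound on the rank. Let $W$ be a four-manifold with boundary $M_1\cs\cdots\cs M_m$. Attaching $m-1$ handles of index three along the summing spheres gives a manifold $W'$ with boundary $M_1\sqcup\dots\sqcup M_m$ and the same fundamental group. If $\partial W=Y\cs-Y$ with $Y=Y_1\cs\cdots\cs Y_n$, we then glue each boundary component $Y_i$ of $W'$ to $-Y_i$ by the identity. Call the resulting closed manifold $X(W)$. We set $1/|G|=0$ when $G$ is infinite.

\begin{thmi}\label{count}
Let $Y_1,\dots,Y_n$ be integer homology spheres with connected sum $Y$, and let $W$ be any four-manifold with boundary $Y\cs-Y$. Let $G_i$ be the image of $\pi_1(Y_i)$ in $\pi_1(X(W))$. Then
\[
\rk\pi_1(W)+\min\{b^+(W),b^-(W)\}\ \ge\ b_1(W)+\sum_{i=1}^n\Big(1-\frac1{|G_i|}\Big).
\]
\end{thmi}

The proof estimates the Euler characteristic of a cover, in the tradition of Hausmann and Weinberger \cite{HW}. We take a cover pulled back from $X(W)$ because its signature defects cancel in pairs. This keeps the bound from deteriorating as $b_2(W)$ grows.

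\begin{proof}[Proof of Theorem~\ref{main}]
The passage from $W$ to $X(W)$ does not change the intersection form, so $X(W)$ is definite. Each $Y_i$ is non-separating in $X(W)$. By Theorem~\ref{survive}, the perfect group $G_i$ maps onto a non-trivial subgroup of $SU(2)$. A non-trivial finite perfect subgroup of $SU(2)$ is binary icosahedral. Thus $|G_i|\ge120$ for all $i$, and at most $k$ of the $G_i$ are finite. Theorem~\ref{count} now gives the bound on the rank.

Suppose that $W$ is built with $c_j$ handles of index $j$. Then $c_1\ge\rk\pi_1(W)$, and the handle chain complex gives $c_2\ge c_1-b_1(W)+b_2(W)$. The bounds on handles follow.
\end{proof}

\begin{remark}
The group $\pi_1(X)$ in Theorem~\ref{survive} can have small rank even if $Y$ has many summands. Consider the mapping torus of the diffeomorphism of $\cs_n\Sigma(2,3,5)$ which permutes the summands cyclically. It is a homology $S^1\times S^3$, and its fundamental group is generated by the stable letter and two generators of one summand. So the rank bound in the corollary of \cite{ADHLP} on homology $S^1\times S^3$'s fails as stated for $n\ge4$. We do not use that corollary.
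\end{remark}

\subsection*{More general three-manifolds}
For rational homology balls there is no need for the summands to come in pairs, or to be integer homology spheres.

\begin{thmi}\label{ball}
Let $W$ be a rational homology ball with boundary $Y_1\cs\cdots\cs Y_n$. Suppose that each $Y_i$ either has non-trivial first homology or is an essential homology sphere. Let $q_i$ be the least prime factor of $|H_1(Y_i)|$ in the first case, and $120$ in the second. Then
\[
\rk\pi_1(W)\ \ge\ \frac12\sum_{i=1}^n\Big(1-\frac1{q_i}\Big)\ \ge\ \frac n4.
\]
\end{thmi}

Earlier bounds for rational homology balls were obtained by Aceto, Golla and Lecuona \cite{AGL}, who used Casson--Gordon invariants. The factor $1/2$ in Theorem~\ref{ball} cannot be increased. Indeed, let $Y$ be a sum of $n/2$ lens spaces of large prime orders. Then $Y\cs-Y$ bounds a rational homology ball whose fundamental group has rank $n/2$.

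Write $\Sigma(K)$ for the branched double cover of a knot $K$.

\begin{cori}\label{knots}
Let $K=K_1\cs\cdots\cs K_n$, where each $K_i$ has $\det K_i\ne1$ or $h(\Sigma(K_i))\neq0$. Then every slice disc for $K$ in $B^4$, in Morse position, has at least $n/3$ saddles. In particular, if $K$ is ribbon, its fusion number is at least $n/3$.
\end{cori}

\begin{proof}
Suppose that the disc has $a$ minima and $b$ saddles, so that $b\ge a-1$. The group of its complement is generated by meridians $x_1,\dots,x_a$. The branched double cover $W$ is a rational homology ball \cite{CG} with boundary $\Sigma(K_1)\cs\cdots\cs\Sigma(K_n)$. Its fundamental group is generated by the images of $x_1x_2,\dots,x_1x_a$. Determinants of knots are odd, so every $q_i$ is at least $3$. Theorem~\ref{ball} gives $a-1\ge n/3$.
\end{proof}

For example, the $K_i$ can be any positive Whitehead doubles of positive torus knots, or their mirrors. These have trivial Alexander polynomial, and their branched double covers have $h\ne0$ by \cite{Da}. For sums of copies of one such knot and its mirror, it was shown in \cite{ADHLP} that the fusion number is unbounded.

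\subsection*{Organization}
Section~\ref{floer} collects the facts about instanton homology that we need. Section~\ref{ext} constructs representations of iterated cobordisms and proves Theorem~\ref{survive}. Section~\ref{ltwo} proves Theorems~\ref{count} and~\ref{ball}.

\section{Instanton Floer homology and the Chern--Simons filtration}\label{floer}
The material in this section can be found in \cite{Do,Fr}, and in its filtered form in \cite[Section 2]{Da} and \cite[Sections 2 and 3]{NST}.

\subsection{The filtered complex}
Let $Y$ be an integer homology sphere with a Riemannian metric. Every non-trivial homomorphism $\pi_1(Y)\to SU(2)$ is irreducible, and the trivial one is isolated. Therefore the space $R^*(Y)$ of irreducible representations is compact.

A \emph{lifted connection} is an $SU(2)$-connection on $Y$ modulo gauge transformations of degree zero. On lifted connections the Chern--Simons functional $\CS$ is real valued, and its critical values form a closed discrete subset of $\R$. We normalize it to vanish at the product connection $\theta$ and to decrease along instantons.

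A small holonomy perturbation $f$ with $f(\theta)=0$ is \emph{admissible} if the critical points of $\ell=\CS+f$ are non-degenerate and its spaces of trajectories are regular. There are arbitrarily small admissible perturbations. For such an $f$, let $C_i$ be the rational vector space spanned by the irreducible lifted critical points of Floer grading $i\in\Z$. It is finite dimensional. Counting isolated trajectories between irreducible critical points, and from these to $\theta$, defines
\[
d\colon C_i\to C_{i-1},\qquad D_1\colon C_1\to\Q,\qquad\text{with}\qquad d^2=0,\quad D_1d=0.
\]
The \emph{level} $\ell(x)$ of a chain is the largest value of $\ell$ on its support, with $\ell(0)=-\infty$. Since $\ell$ strictly decreases along non-constant trajectories,
\begin{equation}\label{positive}
D_1x\ne0\quad\Longrightarrow\quad \ell(x)>0.
\end{equation}

Choose $\lambda>0$ so that $\CS$ has no critical value in $(-2\lambda,0)$. We always take $f$ so small that $\ell$ has no critical value in $[-3\lambda/2,-\lambda/2]$. Let $C^-$ be the subcomplex spanned by the generators of level less than $-\lambda$, and put
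\[
Z_f=\{x\in C_1 : dx\in C^-,\ D_1x\ne0\}.
\]

\begin{definition}\label{ess}
The homology sphere $Y$ is \emph{essential} if, for one of its two orientations, there are arbitrarily small admissible perturbations $f$ with $Z_f\ne\emptyset$.
\end{definition}

\begin{example}
If $h(Y)\ne0$, then for one orientation of $Y$ the map $D_1$ is non-zero on Floer homology \cite{Fr}. Then $Z_f$ contains a cycle, so $Y$ is essential. More generally, the invariant $r_0$ of \cite{NST} is finite when $D_1$ represents a non-zero cohomology class on the subquotient complex with levels in $(-\lambda,r)$, for some $r>0$. A cycle of that complex on which $D_1$ is non-zero lies in $Z_f$. So $Y$ is essential if $r_0(Y)$ or $r_0(-Y)$ is finite.
\end{example}

\subsection{Cobordism maps}
Let $V\colon Y\to Y$ be a cobordism with $b_1(V)=b^+(V)=0$. Give it a metric with product collars of length one, and attach cylindrical ends. We perturb the ASD equation so that on the ends it is the downward gradient flow of $\ell$. Solutions will be called instantons. The perturbation on $V$ can be chosen to tend to zero with $f$, in such a way that counting isolated instantons defines maps
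\[
\varphi\colon C_i\to C_i,\qquad \Delta\colon C_0\to\Q.
\]
Here $\Delta$ counts instantons whose outgoing limit is $\theta$. With suitable signs,
\begin{equation}\label{relations}
d\varphi=\varphi d,\qquad D_1\varphi=|H_1(V;\Z)|\,D_1+\Delta d.
\end{equation}
See \cite[Section 2]{Da}, which allows torsion in $H_1(V;\Z)$.

\section{Representations of iterated cobordisms}\label{ext}
Keep $V$ as above, and fix $m\ge1$. Let $V^m$ be the composite of $m$ copies of $V$. It contains $m+1$ distinguished copies of $Y$, namely its two ends and the $m-1$ interfaces. We seek a representation which is irreducible on all of them.

\subsection{Instantons of small energy}
For $T\ge0$, let $U_T$ be obtained from $V^m$ by inserting a neck $[0,T]\times Y$ at each interface and attaching cylindrical ends. We use the perturbation $f$ on the necks and ends, and small perturbations on the copies of $V$. A \emph{slice} is a cross-section $\{t\}\times Y$ of a neck or an end. A \emph{block} is a copy of $V$, or a piece of a neck or an end of length at most one.

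We say that the perturbations have \emph{size at most} $\epsilon$ if their norms are at most $\epsilon$. The norms are scaled so that this implies $|f|\le\epsilon$, and $\|F_A^+\|^2_{L^2(B)}\le\epsilon$ for every instanton $A$ and every block $B$.

An instanton $A$ on $U_T$, together with a lift $\alpha$ of its incoming limit, determines lifts of all its slices and of its outgoing limit $\alpha'$. Its \emph{drop} is $\ell(\alpha)-\ell(\alpha')$.

\begin{lemma}\label{energy}
Suppose that the perturbations have size at most $\epsilon$. For every $T$, every instanton $A$ on $U_T$ and every block $B$,
\[
\frac1{8\pi^2}\|F_A\|^2_{L^2(B)}\ \le\ \ell(\alpha)-\ell(\alpha')+3(m+1)\epsilon.
\]
The same holds for broken instantons, including those broken along the necks.
\end{lemma}

\begin{proof}
By Chern--Weil theory, the decrease of $\CS$ across a block is $(\|F_A\|^2-2\|F_A^+\|^2)/8\pi^2$. Hence the decrease of $\ell$ is at least $\|F_A\|^2/8\pi^2-3\epsilon$. Apply this to $B$ and to the copies of $V$ other than $B$. On the remaining cylindrical pieces $\ell$ is non-increasing. Adding these inequalities proves the lemma.
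\end{proof}

We measure distances between gauge orbits on $Y$ in the $L^2$ metric, using the full gauge group. Choose $\delta>0$ so that every irreducible flat connection has distance greater than $3\delta$ from $\theta$.

\begin{lemma}\label{dichotomy}
There are $\eta,\epsilon>0$, independent of $T$, with the following property. If the perturbations have size at most $\epsilon$, then each slice of a possibly broken instanton of drop at most $\eta$ has distance from $\theta$ either less than $\delta$ or greater than $2\delta$.
\end{lemma}

\begin{proof}
Each slice has a neighborhood isometric to $[-1,1]\times Y$ and covered by at most four blocks. By Lemma~\ref{energy}, the $L^2$ norm of the curvature there tends to zero with $\eta$ and $\epsilon$. By Uhlenbeck compactness \cite{Uh}, for small $\eta$ and $\epsilon$ the slice has distance less than $\delta$ from a flat connection.
\end{proof}

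Call an instanton \emph{good} if its drop is at most $\eta$ and all its slices have distance greater than $2\delta$ from $\theta$. Among instantons of drop at most $\eta$, this condition is open and closed, both as $T$ varies and under breaking. For small $\epsilon$, the irreducible critical points have distance greater than $2\delta$ from $\theta$. By continuity, the condition on slices therefore holds automatically along any half-cylinder or cylinder with an irreducible limit.

\subsection{An extension theorem}
\begin{prop}\label{chain}
Suppose that $Z_f\ne\emptyset$ for arbitrarily small admissible $f$. Then $\pi_1(V^m)$ has an $SU(2)$-representation which is irreducible on each of the $m+1$ copies of $Y$.
\end{prop}

\begin{proof}
Assume that there is no such representation. After decreasing $\eta$ and $\epsilon$, there is no good instanton on $U_0$ for any perturbation of size at most $\epsilon$. Otherwise there would be a sequence of instantons whose curvatures on $V^m$ tend to zero in $L^2$, with all slices at distance greater than $2\delta$ from $\theta$. A subsequence would converge modulo gauge to a flat connection which is non-trivial on all $m+1$ copies of $Y$.

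Decrease the constants further, so that Lemma~\ref{energy} excludes bubbling for instantons of drop at most $\eta$, and so that $3(m+1)\epsilon<\lambda/2$. Fix perturbations of size less than $\epsilon$ for which $Z_f\ne\emptyset$ and \eqref{relations} holds.

Good instantons are irreducible. We can therefore make their moduli spaces, parametrized by $T\in[0,\infty)$, regular in dimensions at most one. This requires only an arbitrarily small change of the perturbations on the copies of $V$, which depends on $T$ and vanishes for large $T$. Define $K\colon C_i\to C_{i+1}$ by counting the pairs $(T,A)$ in which $A$ is a good instanton of index $-1$ on $U_T$.

Let $\alpha,\alpha'$ be generators of $C_1$ with $\ell(\alpha)-\ell(\alpha')\le\eta$. The pairs $(T,A)$, with $A$ a good instanton from $\alpha$ to $\alpha'$, form an oriented one-manifold. It has no boundary at $T=0$, and there is no bubbling. Since all slices stay away from $\theta$, breaking occurs only at irreducible critical points. By regularity, the ends are of two kinds:
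\begin{itemize}
\item[(i)] $T\to\infty$, and $A$ breaks into $m$ instantons of index zero, one on each copy of $V$;
\item[(ii)] $T$ stays bounded, and $A$ breaks into a good instanton of index $-1$ and an isolated trajectory on one of the two ends.
\end{itemize}
Conversely, consider any configuration counted by the coefficient of $\alpha'$ in $\varphi^m\alpha$, $dK\alpha$ or $Kd\alpha$. It has drop at most $\eta$ and breaks only at irreducible critical points, so it is good. By the gluing theorem it corresponds to exactly one end. Counting the ends shows that the coefficient of $\alpha'$ in $R\alpha$ vanishes, where
\[
R=\varphi^m-dK-Kd.
\]
Consequently
\begin{equation}\label{lower}
\ell(Rx)<\ell(x)-\eta\qquad\text{for every non-zero }x\in C_1.
\end{equation}

By Lemma~\ref{energy}, the instantons counted by $\varphi$, $K$ and $\Delta$ have drop greater than $-\lambda/2$. The generators of $C^-$ have level less than $-3\lambda/2$. Hence $\varphi$ and $K$ preserve $C^-$, and $\Delta$ vanishes on $C^-$. It follows from \eqref{relations} that $\varphi(Z_f)\subset Z_f$.

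The level takes finitely many values on $C_1$, so we may choose $x\in Z_f$ of least level. Put
\[
y=\varphi^mx-dKx=Kdx+Rx.
\]
The first expression shows that $y\in Z_f$, because $d^2=0$ and $D_1d=0$. In the second expression, $Kdx\in C^-$ has negative level, while $\ell(x)>0$ by \eqref{positive}. Together with \eqref{lower}, this gives $\ell(y)<\ell(x)$, contrary to the choice of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{survive}]
Orient $X$ so that $b^+(X)=0$, and cut it along $Y$. The result is a cobordism $V\colon Y\to Y$ with $b^+(V)=0$. The same oriented manifold, read backwards, is a cobordism from $-Y$ to $-Y$. So we may assume that $Y$ has the orientation in Definition~\ref{ess}.

Surgery on interior loops representing a basis of $H_1(V;\Q)$ gives a cobordism $V'$ with $b_1=b^+=0$. The group $\pi_1(V')$ is a quotient of $\pi_1(V)$, compatibly with the inclusions of the ends. Apply Proposition~\ref{chain} to $V'$ and pull back. For every $m$, we obtain a representation of $\pi_1(V^{2m})$ which is irreducible on the middle copy of $Y$.

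Let $\widetilde X$ be the infinite cyclic cover of $X$ dual to $Y$. It is the increasing union of copies of $V^{2m}$ centered on a fixed lift of $Y$. Let $R_m\subset R^*(Y)$ be the set of representations which extend over $V^{2m}$. These sets are non-empty, compact and decreasing, so they contain a common element $\rho$.

A loop in $Y$ which is null-homotopic in $X$ is null-homotopic in $\widetilde X$, and hence in some $V^{2m}$. It therefore lies in the kernel of $\rho$. Thus $\rho$ factors through the image of $\pi_1(Y)$ in $\pi_1(X)$.
\end{proof}

\section{From surviving summands to generators}\label{ltwo}
\subsection{An inequality for $L^2$-Betti numbers}
Let $N$ be a four-manifold with non-empty boundary, and let $\phi\colon\pi_1(N)\to G$ be a homomorphism to a countable group. In this subsection, homology has coefficients in the group von Neumann algebra $\mathcal NG$. We write $\beta_j(N)$ for the von Neumann dimension of $H_j(N)$, and similarly for spaces mapping to $N$. Ordinary Betti numbers are still written $b_j$.

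We use the following facts from \cite[Chapters 1 and 6]{Lu}. Dimension is additive in exact sequences, and the alternating sum of the $\beta_j$ is the Euler characteristic. Duality gives $\dim H_j(N,\partial N)=\beta_{4-j}(N)$ and $\beta_4(N)=0$. If $M$ is connected and $\pi_1(M)$ has image $H\subset G$, then $\beta_0(M)=1/|H|$.

The intersection form on $H_2(N)$ has an $L^2$-signature $\sigma^{(2)}(N,\phi)$. Its absolute value is at most the dimension $\iota$ of the image of $H_2(N)\to H_2(N,\partial N)$. The $L^2$-signature theorem states that
\begin{equation}\label{rho}
\sigma^{(2)}(N,\phi)-\sigma(N)=\sum_{M}\rho^{(2)}(M,\phi),
\end{equation}
where $M$ runs over the boundary components; see \cite{LS} or \cite[Section 5]{COT}. The Cheeger--Gromov invariant $\rho^{(2)}(M,\phi)$ depends only on the oriented manifold $M$ and its induced $G$-cover. It changes sign when the orientation is reversed.

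\begin{prop}\label{ineq}
Suppose that the boundary components $M_1,\dots,M_m$ of $N$ are rational homology spheres, and let $G_j\subset G$ be the image of $\pi_1(M_j)$. Then
\[
2\rk\pi_1(N)\ \ge\ 2b_1(N)-b_2(N)+|\sigma^{(2)}(N,\phi)|+\sum_{j=1}^m\Big(1-\frac1{|G_j|}\Big).
\]
\end{prop}

\begin{proof}
Write $\beta_j=\beta_j(N)$. Taking dimensions in the exact sequence
\begin{multline*}
H_2(N)\to H_2(N,\partial N)\to H_1(\partial N)\to H_1(N)\\ \to H_1(N,\partial N)\to H_0(\partial N)\to H_0(N)\to0
\end{multline*}
gives
\[
\beta_2-\iota=\beta_1(\partial N)-\beta_1+\beta_3-\beta_0(\partial N)+\beta_0.
\]
Substituting into $\chi(N)=\beta_0-\beta_1+\beta_2-\beta_3$, we find
\begin{equation}\label{identity}
2(\beta_1-\beta_0)=-\chi(N)+\iota+\beta_1(\partial N)-\beta_0(\partial N).
\end{equation}

Let $r=\rk\pi_1(N)$. There is a $\pi_1$-surjective map from a wedge of $r$ circles to $N$. It is an isomorphism on $H_0$ and a surjection on $H_1$. The wedge has Euler characteristic $1-r$, so $\beta_1-\beta_0\le r-1$.

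On the right of \eqref{identity} we have $\iota\ge|\sigma^{(2)}(N,\phi)|$, $\beta_1(\partial N)\ge0$ and $\beta_0(\partial N)=\sum_j1/|G_j|$. Since the $M_j$ are rational homology spheres, $b_3(N)=b_1(N)+m-1$, and so
\[
\chi(N)=2-m-2b_1(N)+b_2(N).
\]
Inserting these into \eqref{identity} gives the proposition.
\end{proof}

\subsection{Fillings of connected sums}
\begin{proof}[Proof of Theorem~\ref{count}]
Take $N=W'$, which has the same $\pi_1$, $b_1$, $b_2$ and $\sigma$ as $W$. Let $\phi$ be the homomorphism to $G=\pi_1(X(W))$ induced by the gluing. The $G$-covers of the boundary components $Y_i$ and $-Y_i$ are pulled back from the same submanifold of $X(W)$, so they are isomorphic. Their contributions to \eqref{rho} cancel, and therefore $\sigma^{(2)}(N,\phi)=\sigma(W)$. Both components have image conjugate to $G_i$. Proposition~\ref{ineq} becomes
\[
2\rk\pi_1(W)+b_2(W)-|\sigma(W)|\ \ge\ 2b_1(W)+2\sum_{i=1}^n\Big(1-\frac1{|G_i|}\Big).
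\]
Finally, $b_2(W)-|\sigma(W)|=2\min\{b^+(W),b^-(W)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
Apply Proposition~\ref{ineq} to $N=W'$, with $\phi$ the identity of $\pi_1(W)$. Since $b_1(N)=b_2(N)=0$, it suffices to show that the image $G_i$ of $\pi_1(Y_i)$ has order at least $q_i$.

Suppose first that $H_1(Y_i;\Z)\ne0$. The linking form of $\partial W$ vanishes on the kernel of $H_1(\partial W;\Z)\to H_1(W;\Z)$, and it is non-singular on the summand $H_1(Y_i;\Z)$. So this summand has non-trivial image in $H_1(W;\Z)$, and the image has order at least $q_i$.

Suppose next that $Y_i$ is an essential homology sphere. Remove an open ball from the interior of $W'$, and let $X$ be the double of the result. Then $b_2(X)=0$, and $Y_i$ is non-separating in $X$. By Theorem~\ref{survive}, the image of $\pi_1(Y_i)$ in $\pi_1(X)$ maps onto a non-trivial perfect subgroup of $SU(2)$. This image is a quotient of $G_i$, so $|G_i|\ge120$.
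\end{proof}

\begin{remark}\label{indef}
Let $W$ be any filling of a connected sum of homology spheres, built with $c_j$ handles of index $j$. Take $\phi$ to be the identity in Proposition~\ref{ineq}, and use $b_2(W)\le c_2-c_1+b_1(W)$. This gives
\[
\sum_j\Big(1-\frac1{|G_j|}\Big)\le c_1+c_2.
\]
Thus at most $2(c_1+c_2)$ summands have non-trivial image in $\pi_1(W)$. If \cite[Conjecture 2]{ADHLP} fails, the fillings responsible must be indefinite for large $n$, and must kill the fundamental groups of all but a bounded number of summands.
\end{remark}

\end{document}
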